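\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bN}{\mathbf{N}}
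\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}
\newcommand{\Lo}{\otimes^{\mathbb{L}}}
\newcommand{\ti}{\widetilde}

\begin{document}

\title[Restricted cohomology in large characteristic]{Restricted Cohomology of Restricted Simple Lie Algebras in Large Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, up to any given degree and in large characteristic, the restricted cohomology ring of a restricted simple Lie algebra of Cartan type is computed by a differential graded algebra over $\Q$ that depends only on the type. For the Witt algebra we find the Poincar\'e series with trivial and with adjoint coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field $F$ of characteristic $p\geq 7$, a \emph{restricted simple Lie algebra} is either classical or of Cartan type, that is, one of $W(n)$, $S(n)$, $H(n)$, $K(n)$ (see \cite{STR}). Such an algebra $\g$ corresponds to a simple finite group scheme of height one. The cohomology of this group scheme is Hochschild's \emph{restricted cohomology} $H_*^\bullet(\g,-)$ (see \cite{HOC}). The ring $H_*^\bullet(\g,F)$ is an algebra over $\Sym(\g^*)$, with $\g^*$ in degree $2$. Since $\g$ is defined over $\mathbb F_p$, we omit Frobenius twists.

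For the algebras of \emph{classical type}, and $p$ larger than the Coxeter number, Friedlander--Parshall \cite{FP} and Andersen--Jantzen \cite{AJ} identified this ring with the coordinate ring of the nilpotent cone. In particular, it has a presentation that does not depend on $p$.

For the algebras of \emph{Cartan type}, the support variety is known \cite{JAN}, and there are exact results in low degrees. Viviani \cite{VIV} computed the space $H^2_*(\g,\g)$ of restricted infinitesimal deformations. Evans--Fialowski--Penkava \cite{EFP} computed $H^2_*(W(1),F)$, and extensions of simple modules are studied in \cite{LN}, \cite{MA}. We know of no description of the ring in higher degrees, even for $W(1)$.

We give such a description, in every degree, for $p$ large. Fix one of the four families and the integer $n$, and let $\g$ be the corresponding simple algebra in characteristic $p$. Let $L$ be the graded Lie algebra of polynomial vector fields of the same type over $\Q$. Put $\cS=\Sym(L^\vee)$, where the graded dual $L^\vee$ is placed in degree $2$. In a bounded range of weights and for large $p$, the algebra $\g$ is the reduction of $L$. So any finite subset of $\cS$ can be reduced to $\Sym(\g^*)$. We write $H^{\leq q}$ for the quotient of a graded algebra $H$ by its elements of degree $>q$.

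\begin{theorem}\label{ring}
There is a commutative differential graded $\cS$-algebra $\Phi$, depending only on the family and on $n$, with the following property. For every $q$, the algebra $H^{\leq q}(\Phi)$ has a finite presentation over $\cS^{\leq q}$. For all sufficiently large $p$, the reduction of this presentation is a presentation of $H_*^{\leq q}(\g,F)$ over $\Sym(\g^*)^{\leq q}$.
\end{theorem}

The algebra $\Phi$ is built from the Gelfand--Fuks complex in Definitions \ref{defW} and \ref{defS}. Put $P(\g,N;t)=\sum_j\dim H^j_*(\g,N)\,t^j$.

\begin{theorem}\label{series}
For each of the four families, every coefficient of
$$(1-t^2)^{\dim\g}\,P(\g,F;t)$$
is independent of $p$ for $p$ large. In particular, $\dim H^q_*(\g,F)$ is eventually a polynomial in $p$. For $W(n)$ and $K(n)$ the same holds with adjoint coefficients.
\end{theorem}

For the Witt algebra we compute both series.

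\begin{theorem}\label{adjoint}
Let $\g=W(1)$ and let $p$ be large with respect to $q$. Then
$$P(\g,\g;t)\equiv\frac{t^2(1-t)}{(1-t-t^2)(1-t^2)^{p-2}}\pmod{t^{q+1}}.$$
More precisely, in degrees $\leq q$ the module $H_*^\bullet(\g,\g)$ is free over a polynomial ring in $p-2$ variables. It has one generator in degree $2$, and its numbers of generators in degrees $3,4,5,\dots$ are the Fibonacci numbers $0,1,1,2,3,5,\dots$
\end{theorem}

\begin{theorem}\label{trivial}
Under the same assumptions,
$$P(\g,F;t)\equiv\frac{1+t^2}{(1-t^2)^{p}}+\frac{T(t)}{(1-t^2)^{p-2}}\pmod{t^{q+1}},$$
where $T(t)=t^4+2t^6+4t^8+t^9+6t^{10}+\cdots$ is given by \eqref{Tseries}.
\end{theorem}

In degree $2$ these formulas agree with \cite{VIV} and \cite{EFP}. In contrast with the classical case, the cohomology ring of $W(1)$ has an odd part, which begins in degree $9$ for large $p$. Our method gives no explicit bound on $p$, and we do not treat adjoint coefficients for $S(n)$ and $H(n)$.

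The proofs adapt the theory of Gelfand--Fuks, Haefliger and Bott--Segal for vector fields on manifolds (\cite{FUK}, \cite{HAE1}, \cite{BS}). Its algebraic version in characteristic zero is due to Hennion--Kapranov \cite{HK}. We transport the local-to-global principle of that theory to large characteristic, which controls ordinary cohomology. We then regard restricted cohomology as an equivariant cohomology, and compute it with an equivariant form of the Cartier isomorphism. Fibonacci numbers are known to occur also as stable Betti numbers of nilpotent quotients of the positive Witt algebra in characteristic zero (see \cite{FM}).

Section 2 collects the general tools. Theorems \ref{ring} and \ref{series} are proved in Section 3 for $W(n)$ and $K(n)$, and in Section 4 for $S(n)$ and $H(n)$. Section 5 treats $W(1)$.

\section{Preliminaries}

Cohomology commutes with extension of scalars, so we take $F=\mathbb F_p$. We write cdga for commutative differential graded algebra, and $C(\fl,N)$ for the Chevalley--Eilenberg complex. Trivial coefficients are omitted.

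\subsection{Ordinary and restricted cohomology}

Let $\fl$ be a restricted Lie algebra, possibly of infinite dimension, with restricted enveloping algebra $u(\fl)$. Let $\cA(\fl)=u(\fl)\ltimes\Lambda(\fl)$ be the cocommutative dg Hopf algebra of the Cartan calculus. It is generated by primitive elements $L_v$ of degree $0$ and $\iota_v$ of degree $-1$, with $d\iota_v=L_v$. For a dg module $N$, put $H_\fl(N)=\operatorname{Ext}_{\cA(\fl)}(F,N)$. If $N$ is a restricted $\fl$-module, then $C(\fl,N)=\Hom_{u(\fl)}(\cA(\fl),N)$. Hence, compatibly with products,
\begin{equation}\label{shapiro}
H_\fl(C(\fl,N))=H_*^\bullet(\fl,N).
\end{equation}

The PBW filtration turns $\cA(\fl)$ into the Koszul complex of a truncated polynomial ring. So its cohomology is the exterior algebra on the classes of
$$h_v=\iota_{v^{[p]}}-L_v^{p-1}\iota_v,$$
which depend $p$-semilinearly on $v$. It follows that $H_\fl(F)$ is the ring $\Pol(\fl)$ of polynomials on $\fl$, with linear forms in degree $2$. The truncations of a non-negatively graded module $N$ give a spectral sequence
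\begin{equation}\label{ss}
\{\text{polynomials on }\fl\text{ with values in }H(N)\}\Longrightarrow H_\fl(N),
\end{equation}
whose first differential is given by $v\mapsto h_v$. Suppose that $\fl$ surjects onto a finite-dimensional $\g$ and that $N$ is a finite-dimensional $\cA(\g)$-module. As $\Pol(\fl)$ is free over $\Sym(\g^*)$, comparison of the spectral sequences gives
\begin{equation}\label{inflation}
H_\fl(N)=\Pol(\fl)\otimes_{\Sym(\g^*)}H_\g(N).
\end{equation}

\subsection{Passage to characteristic zero}

Fix a non-principal ultrafilter on the primes, and write $[N_p]$ for the degreewise ultraproduct. The field $\bF=[\mathbb F_p]$ has characteristic zero. A statement that holds for almost all $p$ with respect to every such ultrafilter holds for all large $p$.

Let $N_p$ be non-negatively graded cdga's on which $L_v,\iota_v\in\cA(\fl_p)$ act by derivations. The cosimplicial cdga $\Hom(\cA(\fl_p)^{\otimes\bullet},N_p)$ computes $H_{\fl_p}(N_p)$. Apply the Thom--Sullivan functor (see \cite{HK}) to its ultraproduct. The result is a cdga $N^h$ over $\bF$ with cohomology ring $[H_{\fl_p}(N_p)]$. It comes with a \emph{restriction} map $N^h\to[N_p]$, and it receives the elements killed by all $L_v$ and $\iota_v$. The construction applies also to modules; it is exact and compatible with products. Put $\bP=F^h$.

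\begin{lem}\label{EM}
A map of cohomologically bounded below $\bP$-modules is a quasi-isomorphism if it becomes one after applying $\bF\Lo_\bP-$. If each $[H^j(N_p)]$ has finite dimension, then for any non-negatively graded $N'$ the maps
$$\bF\Lo_\bP N^h\to[N_p],\qquad N^h\Lo_\bP N'^h\to(N\otimes N')^h$$
are quasi-isomorphisms.
\end{lem}

\begin{proof}
We have $H^0(\bP)=\bF$ and $H^1(\bP)=0$. By the bar construction, the lowest cohomology of a derived tensor product over $\bP$ is the tensor product of the lowest cohomologies. This proves the first claim. It also shows that, in a given degree, we may replace $N$ by a truncation $\tau_{\leq j}N$. The latter is built from finitely many shifted trivial modules, for which the second claim is clear.
\end{proof}

\subsection{Sullivan algebras}

We use the terminology of \cite{FHT}. Put
$$R=\Q[y_1,\dots,y_n],\qquad \cK=R\otimes\Lambda(\eta_1,\dots,\eta_n),\qquad \deg\eta_i=-1,\quad d\eta_i=y_i.$$
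Our complexes over $R$ carry an auxiliary grading in which $y_i$ and $\eta_i$ have degree one. All models are chosen homogeneous for it.

\begin{lem}\label{model}
Let $\M_0\to C'$ be a map of non-negatively graded cdga's over $R$, where $\M_0$ is a Sullivan algebra on finitely many generators of degree $\geq2$. Suppose that the cohomology modules of the cone of $R\to C'\Lo_{\M_0}R$ are finitely generated and vanish in degrees $\leq2n$. Then the map extends to a quasi-isomorphism from a relative Sullivan algebra $\M_0\otimes\Sym V$, with $V$ of finite type and in degrees $>n$.
\end{lem}

\begin{proof}
Tensoring over $R$ with a complex of free modules in degrees $\geq e$ raises the lowest degree of cohomology by at least $e$. The module $R$ has a semifree resolution over $\M_0$ generated by $1$ and by finitely many elements in each positive degree. By induction on the degree, the cone $N$ of $\M_0\to C'$ therefore has the same two properties.

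Let $H^j(N)$ be its lowest cohomology. Choose a minimal free resolution $E$ of it, placed in degrees $j-n,\dots,j$, and a chain map $E\to N$ inducing the identity on $H^j$. This map defines a differential on $\M_1=\M_0\otimes_R\Sym_RE$ and an extension $\M_1\to C'$. Since $j-n\geq2$, the complex $(\M_1/\M_0)/E$ has no cohomology below degree $j+2$. So the new cone has finitely generated cohomology, and none in degrees $\leq j$. Now iterate.
\end{proof}

We recall a construction of Haefliger \cite{HAE2}. Let $R[c]$ be a polynomial algebra on closed generators of even degree, and let $\M=R[c]\otimes\Sym V$ be a relative Sullivan algebra. Let $\Sigma$ be a cdga and $B$ a finite-dimensional graded commutative algebra. Suppose that $\Sigma\otimes B$ is given the structure of a cdga over both $\Sigma$ and $R[c]$. The \emph{Haefliger algebra} is
$$\Sigma\otimes\Sym(V\otimes B^*),$$
with the unique differential for which its maps to a $\Sigma$-cdga $E$ correspond to the $R[c]$-cdga maps $\M\to E\otimes B$. For a tower $B=(B_m)$ we take the union of these algebras, and put $B^\vee=\bigcup B_m^*$ and $E\ho B=\varprojlim E\otimes B_m$.

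Assign to each generator of $V$ a positive integer larger than the total value of every monomial in its differential. We call the resulting increasing filtration the \emph{Sullivan filtration}. The differential on its associated graded comes only from that of $\Sigma\otimes B$.

\subsection{Polydifferential complexes}

Let $X=\mathbb A^n_\Q$, and let $I,I'$ be non-empty finite sets. A \emph{polydifferential operator} $\cO(X^I)\to\cO(X^{I'})$ is a finite sum of operators of the following form: a differential operator with polynomial coefficients, followed by the restriction to the diagonal given by a surjection $I\to I'$.

A \emph{polydifferential complex} $E$ is a bounded below chain complex whose differentials are matrices of such operators. Its terms are finite sums of spaces $\cO(X^I)$, or summands of these cut out by idempotent matrices of such operators. If the operators act on another collection $\mathcal N(I)$, we obtain a complex $E(\mathcal N)$, and $E(-)$ is exact. We call $E$ \emph{formally acyclic} if it becomes acyclic whenever $X$ is replaced by a finite disjoint union of formal discs. The centres of the discs are arbitrary points of $X$ over a field extension, and need not be distinct.

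The next lemma is a form of the diagonal filtration argument of \cite{FUK}, \cite{HK}.

\begin{lem}\label{global}
Let $D$ be a polynomial ring over $\Q$ and let $U\subset X\times\operatorname{Spec}D$ be an affine open set. If $E$ is formally acyclic, it remains acyclic when $\cO(X^I)$ is replaced by $\cO(U^I)$, with powers taken over $D$.
\end{lem}

\begin{proof}
Fix $k$, and order the partitions $\pi$ of $I$ into at most $k$ blocks by coarsening. Let $\Delta_\pi\subset U^I$ be the corresponding diagonals. Let $\mathcal Z(I)$ be the completion of $\cO(U^I)$ along their union. It equals $\cO(U^I)$ if $|I|\leq k$, so it suffices to prove that $E(\mathcal Z)$ is acyclic for every $k$.

For closed subsets $Y,Y'$, the Artin--Rees lemma gives an exact sequence of completions
$$0\to\widehat\cO_{Y\cup Y'}\to\widehat\cO_Y\oplus\widehat\cO_{Y'}\to\widehat\cO_{Y\cap Y'}\to0.$$
Removing minimal partitions one at a time, we deduce that $\mathcal Z$ has a finite resolution by the collections
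$$\cR^i(I)=\bigoplus_{\pi_0<\dots<\pi_i}\widehat\cO_{\Delta_{\pi_i}}.$$

For a surjection $\sigma:T_0\to T$, put
$$\cJ_\sigma(I)=\bigoplus_{f:I\to T_0}\cO(U^T)[[u_s:s\in I]],$$
where $x_s$ acts as $z_{\sigma f(s)}+u_s$ and $z$ denotes the coordinates of $U^T$. Differentiation in $z$ at fixed $x$ is a flat connection commuting with the polydifferential operators. The terms with $f$ surjective form a direct summand. By the formal Poincar\'e lemma, the de Rham complex of such a term resolves the completion of $\cO(U^I)$ along the diagonal given by $\sigma f$.

Sort the chains of partitions by the isomorphism type of $T_0\to\dots\to T_i=T$, and take invariants under the automorphisms of this diagram. We see that $\cR^i$ has a finite resolution by direct summands of finite sums of the $\cJ_\sigma$.

Finally, $E(\cJ_\sigma)$ is the dual of a complex of projective $\cO(U^T)$-modules whose fibres are acyclic by hypothesis. Over a regular ring of finite dimension, such a complex is contractible.
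\end{proof}

\begin{lem}\label{transfer}
A formally acyclic complex has a contracting homotopy whose denominators are bounded in each degree. Hence, in any bounded range of degrees, its reduction modulo $p$ is acyclic for large $p$.
\end{lem}

\begin{proof}
Let $\Theta:\cO(X^I)\to\cO(X^{I'})$ be linear. Write $w_{si}$ and $x_{ti}$ for the coordinates of the source and the target, and put $f_{si}=\prod_{t\in I'}(w_{si}-x_{ti})$. Call $\Theta$ \emph{rational} if the series
$$\sum_\alpha \Theta(w^\alpha)\,w^{-\alpha-1}$$
is the expansion at $w=\infty$ of an element of $\Q[w,x][1/\prod f_{si}]$. Equivalently, the $\Q[x]$-linear extension of $\Theta$ kills the ideal generated by some powers of the $f_{si}$.

The $f_{si}$ are monic, so a rational operator has bounded denominators. The identity is rational. The second description shows that rationality is preserved by precomposition with a polydifferential operator.

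Fix $I$, put $D=\Q[w]$, and let $U$ be the complement of $\prod_{s,i}(w_{si}-x_i)=0$. Keeping only the terms that are negative in every $w_{si}$ defines a projector on each $\cO(U^{I'})$, by division with remainder. It commutes with polydifferential operators in $x$. So the complex of rational operators $\cO(X^I)\to E$ is a direct summand of the acyclic complex of Lemma \ref{global}.

Suppose now that a rational homotopy $h$ has been found below degree $j$. Then $1-hd$ is a rational operator on $E_j$ killed by $d$. It therefore equals $dh$ for a rational $h:E_j\to E_{j+1}$.
\end{proof}

\section{The Witt--Jacobson and contact algebras}

Let $L$ be the algebra of all polynomial vector fields on $X$, or of the contact ones, with its standard grading. Let $L_p$ be the same algebra over $\mathbb F_p$. In characteristic $p$ we always put $y_i=x_i^p$. Then $\g=L_p/(y)L_p$ is $W(n)$, or $K(n)$ provided that $p\nmid n+3$.

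The group of $\fn=L_{<0}$ acts simply transitively on $X$. We write $\tau_x$ for the element taking $0$ to $x$. Let $G=G_0\ltimes G_+$ be the group of formal automorphisms of the given type fixing the origin. Here $G_0$ is reductive with Lie algebra $L_0$, and $G_+$ is pro-unipotent.

To include coefficients, let $M$ be the module of tensor fields associated with a representation of $G_0$; the case $M=0$ is allowed. Put $\fk=L\ltimes M$ and $\overline M=M_p/(y)M_p$. The dual of $\overline M$ is the reduction of $\Hom_\cO(M,\Omega^n)$, the pairing being the coefficient of $\prod x_i^{p-1}$. So we can choose $M$ with $\overline M{}^*\cong\g$. The dg Lie algebra
$$\fL_p=\fk_p\otimes\Lambda(\eta),\qquad d\eta_i=x_i^p,$$
is a resolution of $\g\ltimes\overline M$. All constructions below respect the degree in $M$.

\subsection{The model}

Let $C=R\otimes\Sym((\fk\otimes\Lambda(\eta))^\vee[-1])$ be the algebra of $R$-linear Gelfand--Fuks cochains of $\fk\otimes\cK$. Let $C^+$ be its part of positive degree.

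\begin{lem}\label{local}
The modules $H^j(C^+)$ have finite length and vanish for $j\leq2n$.
\end{lem}

\begin{proof}
The Euler field shows that the cohomology of $C^+/(y)$ lies in weight zero, so it is finite-dimensional in each degree. The terms of $C^+/(y)$ lie in degrees $\geq1$ and are projective over $U(\fn)$, since $\fk^\vee$ is free. Their $\fn$-hypercohomology thus vanishes in degrees $\leq n$. As $\fn$ acts trivially on $H(C^+/(y))$, the latter also vanishes in degrees $\leq n$.

By homological perturbation, $C^+$ is homotopy equivalent to a complex of the form $R\otimes H(C^+/(y))$. It becomes acyclic when some $y_i$ is inverted, because $\cK$ does. So its cohomology modules have finite length. If $H^j$ is the lowest of them, then $\operatorname{Tor}_n^R(H^j,\Q)\neq0$ contributes to $H^{j-n}(C^+/(y))$. Hence $j>2n$.
\end{proof}

Let $\cW$ be the Weil algebra of $L_0$, and let $\Q[c]$ be its subalgebra of invariant polynomials. Put $C^{\rm eq}=(\cW\otimes C)_{\rm basic}$. The filtration of the Cartan model by polynomial degree has first page $\Q[c]\otimes H(C)$, so $C^{\rm eq}\Lo_{R[c]}R\simeq C$. Lemma \ref{model} gives a quasi-isomorphism
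$$\M=R[c]\otimes\Sym V\longrightarrow C^{\rm eq},\qquad V=V^{>n}.$$
It induces quasi-isomorphisms $\M/(c)\to C$ and $\M/(c,y)\to C/(y)$. The linear part $R\otimes V$ of $\M/(c)$ has cohomology of finite length, because $\M/(c)$ is contractible once any $y_i$ is inverted.

Let $a=\sum_i\kappa_i\,\partial/\partial y_i$ be the generic element of $L$, written in the variables $y$. Thus $\kappa_i\in L^\vee[[y]]$. Let $\rho$ be the $L_0$-component of $\tau_y^*a$. For $W(n)$, this is the Jacobian matrix of $a$.

\begin{defi}\label{defW}
Put $B_m=R/(y)^m\otimes\Lambda(\zeta_1,\dots,\zeta_n)$, with $\deg\zeta_i=1$. We define
$$\Phi=\cS\otimes\Sym(V\otimes B^\vee)$$
to be the Haefliger algebra of $\M$ for $\Sigma=\cS$, $d\zeta_i=\kappa_i$ and $c\mapsto c(\rho)$. We put $\overline\Phi=\Phi\otimes_\cS\Q$.
\end{defi}

The algebra of Theorem \ref{ring} is the one with $M=0$. The generators $V\otimes B^\vee$ have positive degree, and they form a complex with finite-dimensional cohomology in each degree. By the word length filtration, each $H^j(\overline\Phi)$ has finite dimension.

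\subsection{The characteristic map}

Let $\mathrm{Fr}=X\times G$ be the scheme of formal frames $\varphi=\tau_x\circ\gamma$, and let $\theta=\varphi^{-1}d\varphi$ be its canonical form (see \cite{BR}). The algebra $L$ acts on $\mathrm{Fr}$, and $\iota_v\theta=\varphi^*v$. Let $\xi$ be the tautological Maurer--Cartan element of $\fL_p$, with coefficients in $C(\fL_p)$. Then
\begin{equation}\label{MC}
\varphi^*\xi-\theta
\end{equation}
satisfies the Maurer--Cartan equation. It is killed by the diagonal action of all $\iota_v$ and $L_v$, for $v\in L_p$.

Each component of \eqref{MC} involves finitely many derivatives and rational numbers, so it is defined for large $p$. It is then linear over the $y_i$, since $\varphi^*(x_i^p)\equiv x_i^p$ modulo terms of order $p$. Evaluating cochains on \eqref{MC} is therefore an $R$-algebra map. It is compatible with the right action of $G_0$.

Write $\Omega$ for the de Rham algebra of $X$, and put
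$$\Omega'=(\Omega(\mathrm{Fr})\otimes\cW)_{\rm basic}=\Omega\otimes\Omega(G_+)\otimes\cW.$$
Let $\Omega'_r$ be the part of weight $\leq r$ in the factor $\Omega(G_+)$. Vector fields act on the last two factors through $L_{\geq0}$, which does not raise this weight. So $\Omega'_r$ is an $\cA(L_p)$-module for large $p$. By the Poincar\'e lemma, $\Omega\subset\Omega'_r$ is a quasi-isomorphism in any bounded range of degrees, again for large $p$.

In forming $(-)^h$ for the algebras $L_p$, we interpret $\Omega'$ as the union over $r$ of the ultraproducts formed with $\Omega'_r$. Put
$$\bC=C(\fL_p)^h,\qquad \bO_m=(\Omega'/(y)^m)^h,\qquad\bN_m=(C(\fL_p)\otimes\Omega'/(y)^m)^h,$$
and let $\bO$, $\bN$ be the inverse limits. We have constructed a map of $R$-cdga's
$$\chi:\M\longrightarrow C^{\rm eq}\longrightarrow\bN,\qquad\text{with }\chi(c)\in\bO.$$

Put $\Omega_{p,m}=\Omega_p/(y)^m$. Restriction, followed by the augmentation $\Omega'\to\Omega$, turns $\chi$ into a map $\M/(c)\to\varprojlim[C(\fL_p)\otimes\Omega_{p,m}]$. It corresponds to a map from the Haefliger algebra
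\begin{equation}\label{ordmap}
\Phi_\Omega:=\varinjlim_m\bigoplus_j\,[\Sym^j(V\otimes\Omega_{p,m}^*)]\longrightarrow[C(\fL_p)].
\end{equation}
By the Cartier isomorphism, $\zeta_i\mapsto x_i^{p-1}dx_i$ defines quasi-isomorphisms from the reductions of $B_m$ to $\Omega_{p,m}$. By the Sullivan filtration they induce a quasi-isomorphism $\Phi_\Omega\to\bF\otimes\overline\Phi$. The same is true for any other representatives of these classes.

\begin{lem}\label{ordinary}
The map \eqref{ordmap} is a quasi-isomorphism.
\end{lem}

\begin{proof}
Work in a bounded range of degrees, with $p$ large. Before passing to ultraproducts, the map is the transpose of a map $\psi_p$ from the Chevalley--Eilenberg chains of $\fL_p$ to $\Sym(V^*\otimes\Omega_p)$. Filter the source by the number of $\eta$'s, and the target by the auxiliary grading of $V^*$. These filtrations are finite in each degree.

On the associated graded, all terms involving $y$ disappear. What remains is the reduction of a map $\psi$ of complexes over $\Q$. It has no constant term, since $V$ lies in degrees $>n$. After omitting the empty word, its cone is therefore a polydifferential complex.

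This cone is formally acyclic. Indeed, for a union of discs the continuous duals of both sides are tensor products over the discs. For one disc, evaluation at the centre maps $\M/(c,y)$ to the Haefliger algebra of the disc, and this is a quasi-isomorphism by the Poincar\'e lemma. Its composite with the transpose of $\psi$ is, up to translation, the quasi-isomorphism $\M/(c,y)\to C/(y)$. By Lemma \ref{transfer}, $\psi_p$ is a quasi-isomorphism in our range.

It remains to exchange the limit over $m$ with the ultraproduct. By the Cartier isomorphism, we must see that the cohomology of $\overline\Phi$ commutes with reduction modulo large $p$. In our range and over a suitable ring $\Z[1/N]$, the cohomology of $R\otimes V$ is finitely generated and killed by a power of $(y)$. Hence $V\otimes B^\vee$, and then $\overline\Phi$, have finitely generated cohomology over $\Z[1/N]$. It becomes free after enlarging $N$.
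\end{proof}

\subsection{The equivariant Cartier isomorphism}

Each element of $L^\vee$ defines a linear form on $L_p$ for large $p$. Choosing cocycles for a basis gives a map $\cS\to\bP$. The ring $H(\bP)=[\Pol(L_p)]$ is free over the symmetric algebra of every finite-dimensional subspace of $L^\vee$, so it is flat over $\cS$.

\begin{lem}\label{cartier}
There are elements $\ti\zeta_i\in\bO$ with $d\ti\zeta_i=\kappa_i$ that restrict to the classes of $\pm x_i^{p-1}dx_i$. Moreover, for a suitable choice of the sign of $L^\vee\to\bP$, every invariant polynomial $c$ is cohomologous in $\bO$ to $c(\rho)$.
\end{lem}

\begin{proof}
Cartier's formula reads $h_v(x_i^{p-1}dx_i)=v(x_i)^p$. So the first differential of \eqref{ss}, for $N=\Omega_p$ or $\Omega_{p,m}$, is the Koszul differential $\zeta_i\mapsto\pm\kappa_i$. The evaluation map $L_p\otimes F[y]\to F[y]^n$ is split surjective. Hence $H_{L_p}(\Omega_p)$ is the ring of polynomial functions on the vector bundle
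$$Z=\{(v,y):v(y)=0\},$$
and $H_{L_p}(\Omega_{p,m})$ is its reduction modulo $(y)^m$.

In particular, $H(\bO_m)$ lies in even degrees. By the Milnor sequence, an even cocycle of $\bO$ is exact if it is exact in each $\bO_m$. This gives the $\ti\zeta_i$. Their restrictions are as stated because the Koszul differential is injective on $H^1(\Omega_{p,m})$.

To identify the class of $c$, it suffices to evaluate it on the geometric fibres of $Z$. The fibre over $y=x_0^p$ is the Frobenius twist of the stabilizer of $x_0$. Evaluation on it amounts to restricting to this stabilizer and to the fibre of $\Omega'$ at $x_0$. There $c$ lies in the subalgebra $\cW$, on which $v$ acts through the $L_0$-component of $\tau_{x_0}^*v$.

We are reduced to computing the class of $c$ in $H_{L_0}(\cW)$, which equals $\Pol(L_0)$ in our degrees. This class is $G_0$-invariant, so it is determined by its restriction to a split maximal torus $\mathfrak t$. The Weil algebra of $\mathfrak t$ is generated by linear forms $\vartheta$ and their differentials. We have $h_v\vartheta=\vartheta(v^{[p]})=\vartheta(v)^p$ when $\vartheta$ is a weight. So $d\vartheta$ represents the linear form $\pm\vartheta$, with a universal sign. The claim follows.
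\end{proof}

We normalize the map $\g^*\to H^2_*(\g,F)$ by the same sign.

\begin{proof}[Proof of Theorems \ref{ring} and \ref{series} for $W(n)$ and $K(n)$]
The elements $\ti\zeta_i$ define maps $\bP\otimes B_m\to\bO_m$, where $d\zeta_i=\kappa_i$ in the source. They are quasi-isomorphisms by Lemma \ref{EM} and the Cartier isomorphism. By Lemma \ref{EM} again, so are the maps $\bC\otimes B_m\to\bN_m$. The transition maps are surjective, so
$$\bC\ho B\longrightarrow\bN$$
is a quasi-isomorphism.

We lift $\chi$ through it, up to homotopy. On $R[c]$, Lemma \ref{cartier} provides the lift $c\mapsto c(\rho)$ and a homotopy with values in $\bO[t,dt]$. Both extend to the relative Sullivan algebra $\M$. The resulting map $\M\to\bC\ho B$ corresponds to a map of $\cS$-algebras
$$\Phi\longrightarrow\bC.$$

We claim that its restriction $\bF\otimes\overline\Phi\to[C(\fL_p)]$ is a quasi-isomorphism. Restrict the homotopy. Its values on $c$ define a version $\Phi_{\Omega,t}$ of $\Phi_\Omega$ over $\Sigma=\bF[t,dt]$, and the homotopy gives a map $\Phi_{\Omega,t}\to[C(\fL_p)][t,dt]$. By the Sullivan filtration, the evaluations $\Phi_{\Omega,t}\to\Phi_\Omega$ at both ends are quasi-isomorphisms. At one end we get the map \eqref{ordmap}. At the other we get the composite $\Phi_\Omega\to\bF\otimes\overline\Phi\to[C(\fL_p)]$. So the claim follows from Lemma \ref{ordinary}.

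By Lemma \ref{EM}, $\bP\otimes_\cS\Phi\to\bC$ is a quasi-isomorphism. By flatness we obtain an isomorphism of algebras
\begin{equation}\label{main}
[\Pol(L_p)]\otimes_\cS H(\Phi)\;\cong\;[H_{L_p}(C(\fL_p))].
\end{equation}

The minimal semifree resolution of $\Phi$ over $\cS$ is $\cS\otimes H(\overline\Phi)$. In degrees $\leq q+1$ it has finitely many generators, and its differential involves finitely many variables of $\cS$, say $r$. So $H^{\leq q}(\Phi)$ is finitely presented as a module, hence as an algebra.

Ultraproducts commute with cokernels of matrices of fixed size. Thus \eqref{main} shows that the same presentation describes $H^{\leq q}_{L_p}(C(\fL_p))$ over $\Pol(L_p)$ for almost all $p$. A graded linear section $\g\to L_p$ gives a retraction $\Pol(L_p)\to\Sym(\g^*)$. Change base along it, and apply \eqref{inflation} and \eqref{shapiro}. In $M$-degree zero we obtain Theorem \ref{ring}. In $M$-degree one we obtain the corresponding presentation of the module $H_*^{\bullet-1}(\g,\overline M{}^*)$.

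In degrees $\leq q$, these modules are extended from the ring of our $r$ variables. So their Poincar\'e series have the form $h(t)/(1-t^2)^{\dim\g-r}$ modulo $t^{q+1}$, with $h$ independent of $p$. This proves Theorem \ref{series}.
\end{proof}

\section{The special and Hamiltonian algebras}

Let $\omega$ be the standard volume form (for $n\geq3$) or symplectic form, and let $k+2$ be its degree. Now $L$ and $L_p$ consist of the fields $v$ for which $\iota_v\omega$ is exact. The algebra $L_p$ is restricted, because $\omega$, and hence $h_v\omega$, is exact. It is free over $F[y]$ by the Cartier isomorphism.

Put $\g'=L_p/(y)L_p$. In the special case $\g'=S(n)$. In the Hamiltonian case $H(n)=[\g',\g']$ has codimension one, with a complement spanned by the field with Hamiltonian $\prod x_i^{p-1}$.

We take $M=0$. The construction of $C^{\rm eq}\to\bN$ and Lemma \ref{cartier} carry over unchanged. Three things are different: $L$ is not a free $\cO$-module, it contains no Euler field, and $\omega$ gives cohomology in low degree.

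We use the $L_\infty$-algebra $\ti L=(\Omega^0\to\dots\to\Omega^k)$ of Rogers \cite{ROG}. Here $\Omega^k$ is in degree zero, and the brackets are the contractions $\pm\iota_{v_1}\cdots\iota_{v_j}\omega$ with the fields associated with $k$-forms. For $k=0$ it is the Poisson algebra. It surjects onto $L$, with central kernel $\tau_{\leq k}\Omega[k]$. Its cochains are generated by the components of a tautological form $\lambda$ of total degree $k+1$. With suitable signs, the total differential is
\begin{equation}\label{rogers}
d\lambda=e^{-\iota_\xi}\omega-\omega.
\end{equation}

For related finiteness results, obtained by another method, see \cite{FKK}.

\begin{lem}\label{finite}
The Gelfand--Fuks cohomology of $\ti L\otimes\Lambda(\eta)$ is finite-dimensional in each degree and vanishes in degrees $1,\dots,n$.
\end{lem}

\begin{proof}
The translations act trivially on the cohomology of $L\otimes\Lambda(\eta)$ and on that of the central kernel. By the Hochschild--Serre filtration, they act nilpotently on each cohomology group of $\ti L\otimes\Lambda(\eta)$. The vanishing now follows as in Lemma \ref{local}.

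Let $E$ be the reduced chain complex of $\ti L\otimes\Lambda(\eta)$. It is a polydifferential complex with constant coefficients. Consider the resolutions in the proof of Lemma \ref{global}, with $U=X$. They remain resolutions when all rings are completed at the origin, since the poset of partitions has a largest element.

Applying $E$ to the de Rham complex of $\cJ_\sigma$ gives $\operatorname{RHom}_{\Q[\partial]}(C',\cO(X^T))$. Here $C'$ is the reduced cochain complex of the sum of $|T_0|$ copies of our algebra, and $\Q[\partial]$ is generated by the translations of $X^T$. These act nilpotently on each $H^j(C')$. The Poincar\'e lemma holds both for polynomials and for power series, so completing $\cO(X^T)$ does not change the cohomology.

Hence $E$ and its completion at the origin have the same homology. In each degree, the first is the direct sum of its weight components and the second is their product. So only finitely many of these finite-dimensional components are non-zero.
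\end{proof}

Evaluate $\omega$ at the origin and extend $\cK$-linearly. This gives a cocycle $\omega_\cK\in C^{\rm eq}\otimes_R\cK$. We normalize it so that its value on \eqref{MC} is $e^{-\iota_\xi}\omega$. Let
$$\M_0=R[c]\otimes_R\Sym_R(\cK^*[-k-2])$$
be the universal algebra with such a cocycle, where $\cK^*=\Hom_R(\cK,R)$.

The algebra $C^{\rm eq}\Lo_{\M_0}R$ is obtained from $C$ by adjoining the components of an element $\lambda^0$ with $d\lambda^0=\omega_\cK$. By \eqref{rogers} and the Poincar\'e lemma, it is quasi-isomorphic to the cochain algebra of $\ti L\otimes\cK$. By Lemma \ref{finite} and the second half of the proof of Lemma \ref{local}, we can apply Lemma \ref{model}. We get a model $\M=\M_0\otimes\Sym V$ of $C^{\rm eq}$.

Let $\Phi^0$ be the Haefliger algebra of $\M$ over $R[c]$, formed as in Definition \ref{defW}. It has some generators of non-positive degree. Setting $y=\eta=0$ in the image of $\omega_\cK$ gives a cocycle
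$$\sum_{J\subset\{1,\dots,n\}}u_J\zeta_J\in\Phi^0\otimes\Lambda(\zeta),\qquad\deg u_J=k+2-|J|.$$

\begin{defi}\label{defS}
Let $\Phi'$ be obtained from $\Phi^0$ by killing the $u_J$ of degree $\leq1$. That is, we adjoin generators $\lambda_J$ for $|J|>k$, with $d(\sum\lambda_J\zeta_J)\equiv\sum u_J\zeta_J$ modulo the terms with $|J|\leq k$. In the special case put $\Phi=\Phi'$. In the Hamiltonian case put $\Phi=\Phi'[s]$, where $\deg s=0$ and the class of $ds$ spans $H^1(\Phi')$.
\end{defi}

We will see that $H^1(\Phi')$ is a line in the Hamiltonian case. The algebra $\Phi'$ is a Sullivan extension, by generators of positive degree, of an algebra quasi-isomorphic to $\cS\otimes\Sym(u_J:|J|\leq k)$. So it has no cohomology in negative degrees. As before, $\overline{\Phi'}$ has finite-dimensional cohomology in each degree.

Define $\Phi_\Omega$ as in \eqref{ordmap}, using all the generators of $\M/(c)$. Let $\Phi'_\Omega$ be obtained from it by killing the $u_J$ with $|J|>k$, where $u_J$ now denotes the coefficient of $\prod_{i\in J}x_i^{p-1}dx_i$.

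\begin{lem}\label{ordinaryS}
The map $\Phi_\Omega\to[C(\fL_p)]$ extends to $\Phi'_\Omega$, and every extension is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $\ti\M$ be $\M/(c)$ with $\lambda^0$ adjoined, and let $\ti\Phi_\Omega$ be its Haefliger algebra. Put $\ti\fL_p=\ti L_p\otimes\Lambda(\eta)$, with $d\eta_i=x_i^p$. Choose $\beta$ with $d\beta=\omega$. By \eqref{rogers}, the rule $\lambda^0\mapsto\lambda+\beta$ extends the characteristic map, and gives
\begin{equation}\label{tildemap}
\ti\Phi_\Omega\longrightarrow[C(\ti\fL_p)].
\end{equation}
The projection $\ti\M\to\M\otimes_{\M_0}R=R\otimes\Sym V$ is a surjective quasi-isomorphism, so it has a section. By the Sullivan filtration on $V$, the projection induces a quasi-isomorphism of Haefliger algebras, and hence so does the section. The proof of Lemma \ref{ordinary} applies to $R\otimes\Sym V$ and $\ti L$. Thus \eqref{tildemap} is a quasi-isomorphism.

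Up to shift, $\ti\Phi_\Omega$ is obtained from $\Phi_\Omega$ by adjoining the linear forms on $Q=\Omega_p\otimes_R\cK$. Up to shift, the kernel of $\ti\fL_p\to\fL_p$ is $Q'=\tau_{\leq k}\Omega_p\otimes_R\cK$. The forms vanishing on $Q'$ generate, together with $\Phi_\Omega$, a subalgebra $\Phi''$ that maps into $[C(\fL_p)]$. The cohomology of $Q/Q'$ has the basis $\zeta_J$, $|J|>k$. So $\Phi'_\Omega\subset\Phi''$ is a quasi-isomorphism.

Let $N$ be the cone of $\Phi''\to[C(\fL_p)]$. Filter the two sides of \eqref{tildemap} by the number of remaining generators and by the number of arguments in $Q'$. The graded pieces of its cone have cohomology
$$H(N)\otimes\Sym^j(\lambda_J:|J|\leq k),\qquad\deg\lambda_J=k+1-|J|>0.$$
A lowest non-zero cohomology group of $N$ would survive, so $N$ is acyclic.

Finally, $[C(\fL_p)]$ is connected. So two extensions differ by a translation of the $\lambda_J$ of degree zero, which is an automorphism of $\Phi'_\Omega$.
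\end{proof}

\begin{proof}[Proof of Theorems \ref{ring} and \ref{series} for $S(n)$ and $H(n)$]
Lifting $\chi$ as in Section 3, we obtain $\Phi^0\to\bC$. We extend it to the $\lambda_J$ by descending induction on $|J|$. The obstructions lie in $H^{\leq1}(\bC)$, which injects into $[H(\fL_p)]$ by \eqref{ss}. There they vanish by Lemma \ref{ordinaryS}.

For the same reason, the restricted homotopy extends to the $\lambda_J$. The argument of Section 3, with Lemma \ref{ordinaryS} in place of Lemma \ref{ordinary}, shows that $\bF\otimes\overline{\Phi'}\to[C(\fL_p)]$ is a quasi-isomorphism. This yields \eqref{main}, and both theorems, for $\Phi'$ and $\g'$. The special case is proved.

In the Hamiltonian case, $\g'/\g$ has zero $p$-map. So $H^1_*(\g',F)$, and therefore $H^1(\Phi')$, is a line. Replace $L_p$ and $\fL_p$ by the preimages of $\g$. Since $\g$ is perfect, the map from $\Phi'$ to the new algebra $\bC$ extends to $\Phi=\Phi'[s]$. To conclude as before, we must show that its restriction
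$$[C(\g')][s]\longrightarrow[C(\g)]$$
is a quasi-isomorphism.

Write $e=ds$. The source is $[C(\g)][s]\otimes\Lambda(e)$, with differential $d+e(\delta+\partial_s)$. Here $\delta$ is the action of a generator of the complement of $\g$. It changes weights by $n(p-1)-2$, while the weights of $\Lambda^j\g$ lie in an interval of length at most $jn(p-1)$. So $\delta^{2j+1}=0$ on $C^j(\g)$, for all $p$. Hence $\delta+\partial_s$ is surjective, and evaluation at any value of $s$ maps its kernel isomorphically onto $[C(\g)]$.
\end{proof}

\section{The Witt algebra}

Let $n=1$ and $e_i=x^{i+1}\partial$. Then $\cS=\Q[a_0,a_1,\dots]$, and Definition \ref{defW} reads
$$d\zeta=a_0+a_1y+a_2y^2+\cdots,\qquad c\mapsto a_1+2a_2y+\cdots.$$
We write $\M$ and $\Phi$ for the parts of $M$-degree zero. For $n=1$, the step of Lemma \ref{model} that kills $H^j$ starts from an algebra generated in degrees $<j$. It uses a minimal resolution, so
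\begin{equation}\label{minimal}
dV\subset(y,c,V)^2.
\end{equation}
Thus $\M/(y)$ and $\M/(y,c)$ are minimal. Let $\fh$ be the $L_\infty$-algebra over $R$ whose cochain algebra is $\M/(c)$. We grade it homologically and put $\fz=H(\fh)$.

The cohomology of $C/(y)$ is known from \cite{DOT}, \cite{KHO}. We include a short derivation, which also gives the case with coefficients.

\begin{lem}\label{witt}
\begin{itemize}
\item[(i)] The homotopy Lie algebra $\ff$ of $\M/(y,c)$ is free, with one generator in each degree $\geq2$. That of $\M/(y)$ is also free. It equals $\Q w\oplus\ff$, with $\deg w=1$.
\item[(ii)] The element $y$ kills $\fz$. Hence $\fz\subset\ff$ and $\dim\ff_j=\dim\fz_j+\dim\fz_{j-1}$.
\item[(iii)] If $M=\cO\,(dx)^2$, the part of $M$-degree one of $C^{\rm eq}$ is quasi-isomorphic to the trivial $\M$-module $\Q[-5]$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\omega_i$ and $b_{i+1}$ be dual to $e_i$ and $\eta e_i$, and give both weight $i$. Then $C/(y)=C(L,\Q[b])$, where $\Q[b]$ is the ring of functions on formal vector fields and $\deg b_i=2$.

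The group $G_+$ acts freely on the set $b_0\neq0$, with the constant fields as a slice. So $H(L_{>0},\Q[b][b_0^{-1}])=\Q[b_0^{\pm1}]$. The quotient $\Q[b][b_0^{-1}]/\Q[b]$ has weights $\geq1$, and its part of weight one is $b_0^{-1}\Q[b_1]$. We conclude the following about $H(L_{>0},\Q[b])$. In weight $-r\leq0$, it is spanned by $b_0^r$. In weight one, it consists of one class in $H^1$ of each polynomial degree $r\geq0$.

Consider the dg ideal $\mathcal I=(\omega_{-1})$ of $C/(y)$, which has square zero. The quotient has cohomology $\Lambda(\omega_0)$. The ideal has one class in each of the degrees $2r+2$ and $2r+3$, of polynomial degree $r$. The class of degree $2$ is $d\omega_0$.

So $C^+/(y)$ has one class in each degree $j\geq3$, of polynomial degree $\lfloor j/2\rfloor-1$, and all are represented in $\mathcal I$. Therefore $C/(y)$ is formal with trivial products. The same holds for the cochains relative to $e_0$, which model $C^{\rm eq}/(y)$. This proves (i).

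The complex $R\otimes H(C^+/(y))$ is acyclic after inverting $y$. So its differential takes the class of degree $2j+1$ to a non-zero multiple of that of degree $2j+2$. By homogeneity, the factor is a scalar times $y$. Thus the differential of $\fh=R\otimes\ff$ is $y\varepsilon$ modulo $y^2$, where $\varepsilon$ is a differential of the Lie algebra $\ff$ that is acyclic on $\ff/[\ff,\ff]$. Since $\ff$ is free, $\varepsilon$ is acyclic on $\ff$. This proves (ii).

For (iii), the quasi-isomorphism $\cK^*\to\Q[-1]$ reduces us to the relative complex $C(L\otimes\Lambda(\eta),e_0;M^\vee)[-2]$. The module $M^\vee$ is freely generated over $\Q[e_{-1}]$ by the evaluation $\mu$ at the origin, of weight $2$. Filtering by the order in $e_{-1}$, we may restrict to multiples of $\omega_{-1}\mu$. By the computation in weight $-1$, the cohomology is spanned by $\omega_{-1}b_0\mu$, which has degree $5$ after the shift. A module with one-dimensional cohomology over the simply connected algebra $\M/(y)$ is quasi-isomorphic to a trivial one.
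\end{proof}

By (i), the enveloping algebra of $\ff$ has Poincar\'e series
$$f(t)=\Big(1-\frac{t^2}{1-t}\Big)^{-1}=\frac{1-t}{1-t-t^2}.$$
Let $\Psi=\Phi/(a_0,a_1,V\otimes1^*)$, where $1^*\in B^\vee$ is the augmentation.

\begin{lem}\label{free}
$H(\Psi)$ is a free module over $\Q[a_2,a_3,\dots]$, and its generators have Poincar\'e series $f(t)$.
\end{lem}

\begin{proof}
Let $\mathfrak m=(y,\zeta)$. The universal map $\M\to\Psi\ho B$ sends $(y,c,V)$ into $\Psi\ho\mathfrak m$, and $d\zeta\in\Psi\ho\mathfrak m^2$. By \eqref{minimal}, the generators $V\otimes(\mathfrak m/\mathfrak m^2)^*$ of $\Psi$ are cocycles.

When all $a_i$ are set to zero, $\Psi$ becomes the cochain algebra of $y\fh\oplus\zeta\fh$. The homology $y\fz\oplus\zeta\fz$ of this algebra injects into $\ff\otimes\mathfrak m/\mathfrak m^2$, by Lemma \ref{witt}(ii). Choose a space $V'$ of the above cocycles that is dual to this homology. Then
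$$\Q[a_2,a_3,\dots]\otimes\Sym V'\longrightarrow\Psi$$
is a quasi-isomorphism, since it is one on indecomposables modulo the $a_i$. Finally, $\dim V'^j=\dim\fz_{j-1}+\dim\fz_j=\dim\ff_j$, and the PBW theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adjoint}]
Take $M=\cO\,(dx)^2$, so that $\overline M{}^*\cong\g$. The part of $M$-degree one of the model is a semifree $\M$-module. The corresponding part of the Haefliger algebra is its tensor product over $\M$ with $\Phi\otimes B^\vee$. By Lemma \ref{witt}(iii), this is
$$(\Phi\otimes B^\vee)\Lo_\M\Q[-5].$$
The element $y$ acts surjectively on $B^\vee$, with kernel $\Lambda(\zeta)^*\cong\Lambda(\zeta)[1]$. Therefore
$$(\Phi\otimes B^\vee)\Lo_\M\M/(y)\simeq(\Phi\otimes\Lambda(\zeta))[2]\simeq(\Phi/(a_0))[2].$$
The algebra $\Phi/(a_0)$ is semifree over $\M/(y)$, through $c\mapsto a_1$ and $v\mapsto v\otimes1^*$. So our complex is $\Psi[-3]$. By Section 3 it computes $H_*^{\bullet-1}(\g,\g)$, once we set $a_i=0$ for $i\geq p$. Lemma \ref{free} concludes the proof.
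\end{proof}

As a subalgebra of $\ff$, the Lie algebra $\fz$ is free. The numbers $z_j=\dim\fz_j$, and the series $Q(t)$ of its free generators, are determined by $z_1=0$ and
$$\prod_{j\geq2}(1-(-t)^j)^{(-1)^j(z_j+z_{j-1})}=\frac1{f(t)},\qquad
\prod_{j\geq2}(1-(-t)^j)^{(-1)^jz_j}=1-Q(t).$$
Thus $Q(t)=t^2+t^4+t^5+t^6+t^7+t^8+2t^9+2t^{10}+\cdots$. With $\phi$ denoting Euler's function, put
\begin{equation}\label{Tseries}
\Gamma(t)=-\sum_{j\geq1}\frac{\phi(j)}{j}\log\big(1-Q(-(-t)^j)\big),\qquad
T(t)=\frac1{1+t}\Big(\Gamma(t)-\frac{t^2}{1-t^2}\Big).
\end{equation}
The series $\Gamma(t)$ counts the non-empty graded cyclic words in the generators of $\fz$.

\begin{proof}[Proof of Theorem \ref{trivial}]
Put $\Phi_1=\Phi/(a_1)$ and $\Phi_{01}=\Phi/(a_0,a_1)$. A superscript $\flat$ means that $a_2,a_3,\dots$ are set to zero. We restore the variables in three steps.

\emph{The variable $a_0$.} The algebra $\Phi^\flat_{01}$ is the cochain algebra of $\fh\otimes\Lambda(\zeta)\simeq\fz\otimes\Lambda(\zeta)$, and $\Phi_1^\flat$ is its deformation with $d\zeta=a_0$. These are the standard models \cite{VB} for the duals of the Hochschild and cyclic homology of the tensor algebra $U(\fz)$. By \cite[\S3.1]{LOD},
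$$H(\Phi_1^\flat)=\Q[a_0]\oplus\Gamma,\qquad a_0\Gamma=0.$$
Here restriction to $\zeta\fz$ identifies $\Gamma$ with the dual of $U(\fz)^+/[U(\fz),U(\fz)]$, so $\Gamma$ has series $\Gamma(t)$. Moreover, let $\Gamma'$ be the kernel of the restriction from $H(\Phi_{01}^\flat)$ to the cohomology of $\zeta\fz$. The connecting map for $a_0$ takes $\Gamma'$ isomorphically onto $\Gamma$.

\emph{The variable $a_1$.} Let $D$ be the first differential of the $a_1$-adic spectral sequence of $\Phi^\flat$. It kills $\Q[a_0]$ and preserves $\Gamma$. On $\Gamma$ we have $D=D'+D''$. The term $D'$ comes from $c\mapsto a_1$ and preserves the number of $\zeta$'s. The term $D''$ comes from $d\zeta=a_1y$ and raises this number.

Setting $c=a_1$ and $\zeta=0$ defines an extension $\Q w\oplus\fh$. Its homology $\Q w\oplus\fz$ is a subalgebra of $\Q w\oplus\ff$. So it is free, say on $w$ and a space $E$. Then $\fz$ is free on $[w,w]$, $E$ and $[w,E]$.

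The operator $D'$ is the transpose of the action of $\operatorname{ad}w$ on cyclic words. For the word length filtration, the leading term of this action maps $E$ isomorphically onto $[w,E]$. Hence its homology is spanned by the powers of $[w,w]$. These have even degree, so $D''$ contributes nothing further, and the spectral sequence degenerates after $D$.

Let $\gamma\in\Gamma$ be the class of degree $2$. We conclude that $H(\Phi^\flat)$ is the sum of two parts. One is a free $\Q[a_1]$-module with basis $a_0^j$ ($j\geq0$) and $\gamma^j$ ($j\geq1$). The other is the image $T$ of $\Gamma$ under the connecting map for $a_1$. It is killed by $a_1$ and has series $T(t)$. So $H(\Phi^\flat)$ has series
\begin{equation}\label{flat}
\frac{1+t^2}{(1-t^2)^2}+T(t).
\end{equation}

\emph{The remaining variables.} We claim that $H(\Phi)\to H(\Phi^\flat)$ is surjective. The class $\gamma$ lifts for degree reasons. The space $T$ is obtained from $\Gamma'$ by two connecting maps. So it suffices to lift $\Gamma'$ to $H(\Phi_{01})$.

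We know that $\M/(y,c)\simeq\Q\oplus H^+$ with trivial products, where $H^+$ has series $t^3/(1-t)$. This gives an exact triangle
$$\Psi\otimes H^+\longrightarrow\Phi_{01}\longrightarrow\Psi,$$
and a compatible one with $\flat$. Let $\alpha(t)$ be the series of the image of $H(\Phi^\flat_{01})\to H(\Psi^\flat)$. By exactness, the kernel of this map has series
$$\frac{t^3}{1-t}f(t)-t\,(f(t)-\alpha(t))=t\,(\alpha(t)-1).$$
Since $H(\Phi_{01}^\flat)$ has series $1+(1+t)\Gamma(t)$, we get $\alpha=1+\Gamma$. The kernel is contained in $\Gamma'$ and has the same series, so it equals $\Gamma'$. Thus $\Gamma'$ is the image of $H(\Psi^\flat)\otimes H^+$. It lifts because $H(\Psi)\to H(\Psi^\flat)$ is surjective, by Lemma \ref{free}.

This proves the claim. It follows that $H(\Phi)$ is free over $\Q[a_2,a_3,\dots]$, with generators counted by \eqref{flat}. Theorem \ref{ring} now gives the stated formula.
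\end{proof}

\begin{thebibliography}{HAE2}

\bibitem[AJ]{AJ} H. H. Andersen, J. C. Jantzen, \emph{Cohomology of induced representations for algebraic groups}, Math. Ann. 269 (1984).

\bibitem[BR]{BR} I. N. Bernstein, B. I. Rozenfeld, \emph{Homogeneous spaces of infinite-dimensional Lie algebras and characteristic classes of foliations}, Russian Math. Surveys 28 (1973).

\bibitem[BS]{BS} R. Bott, G. Segal, \emph{The cohomology of the vector fields on a manifold}, Topology 16 (1977).

\bibitem[DOT]{DOT} V. Dotsenko, \emph{Homology of the Lie algebra of vector fields on a line with coefficients in symmetric powers of its adjoint representation}, Funct. Anal. Appl. 40 (2006).

\bibitem[EFP]{EFP} T. J. Evans, A. Fialowski, M. Penkava, \emph{Restricted cohomology of modular Witt algebras}, arXiv:1502.04531.

\bibitem[FKK]{FKK} B. Feigin, A. Kanel-Belov, A. Khoroshkin, \emph{On Noetherianity of tensor modules and homology of subalgebras of vector fields}, arXiv:2211.08510.

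\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, \emph{Rational homotopy theory}, Springer, 2001.

\bibitem[FM]{FM} A. Fialowski, D. Millionschikov, \emph{Cohomology of graded Lie algebras of maximal class}, arXiv:math/0412325.

\bibitem[FP]{FP} E. Friedlander, B. Parshall, \emph{Cohomology of Lie algebras and algebraic groups}, Amer. J. Math. 108 (1986).

\bibitem[FUK]{FUK} D. B. Fuks, \emph{Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, 1986.

\bibitem[HAE1]{HAE1} A. Haefliger, \emph{Sur la cohomologie de l'alg\`ebre de Lie des champs de vecteurs}, Ann. Sci. \'Ecole Norm. Sup. 9 (1976).

\bibitem[HAE2]{HAE2} A. Haefliger, \emph{Rational homotopy of the space of sections of a nilpotent bundle}, Trans. Amer. Math. Soc. 273 (1982).

\bibitem[HK]{HK} B. Hennion, M. Kapranov, \emph{Gelfand--Fuchs cohomology in algebraic geometry and factorization algebras}, arXiv:1811.05032.

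\bibitem[HOC]{HOC} G. Hochschild, \emph{Cohomology of restricted Lie algebras}, Amer. J. Math. 76 (1954).

\bibitem[JAN]{JAN} J. C. Jantzen, \emph{Kohomologie von $p$-Lie-Algebren und nilpotente Elemente}, Abh. Math. Sem. Univ. Hamburg 56 (1986).

\bibitem[KHO]{KHO} A. Khoroshkin, \emph{Characteristic classes of flags of foliations and Lie algebra cohomology}, arXiv:1303.1889.

\bibitem[LN]{LN} Z. Lin, D. K. Nakano, \emph{Extensions of modules over Hopf algebras arising from Lie algebras of Cartan type}, Algebr. Represent. Theory 3 (2000).

\bibitem[LOD]{LOD} J.-L. Loday, \emph{Cyclic homology}, Springer, 1992.

\bibitem[MA]{MA} C. Ma, \emph{Extensions of restricted simple modules for restricted Lie algebras of Cartan type}, arXiv:2610.08184.

\bibitem[ROG]{ROG} C. L. Rogers, \emph{$L_\infty$-algebras from multisymplectic geometry}, arXiv:1005.2230.

\bibitem[STR]{STR} H. Strade, \emph{Simple Lie algebras over fields of positive characteristic I}, de Gruyter, 2004.

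\bibitem[VB]{VB} M. Vigu\'e-Poirrier, D. Burghelea, \emph{A model for cyclic homology and algebraic $K$-theory of $1$-connected topological spaces}, J. Differential Geom. 22 (1985).

\bibitem[VIV]{VIV} F. Viviani, \emph{Restricted infinitesimal deformations of restricted simple Lie algebras}, arXiv preprint, 2007.

\end{thebibliography}

\end{document}
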